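\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\K}{\ensuremath{\Bbbk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Yoneda products for infinitesimal deformations]{A short proof of the Yoneda product formulas for infinitesimal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

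\begin{abstract}
Let $A_f$ be the infinitesimal deformation of a finite dimensional algebra $A$ given by a Hochschild $2$-cocycle $f$. Under either of two conditions on $f$, Redondo, Rom\'an and Rossi Bertone expressed the product in the Ext-algebra of $A_f$ through that of $A$. We give a short, self-contained proof of their theorems. In the harder case we show that the first algebra is obtained from the second by adjoining one element of degree one, subject to one commutation rule. The product formula, with all its coefficients, then follows from the binomial theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Given an algebra $A$ over a field $\K$ and an $A$-module $M$, the Yoneda product makes $\Ext_A^*(M,M)$ a graded associative algebra. If $A$ is finite dimensional and $S$ is the direct sum of its simple modules, $\Ext_A^*(S,S)$ is called the Ext-algebra of $A$. To multiply two classes one lifts one of them to a chain map on a projective resolution, and finding such liftings is usually the laborious step.

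Gerstenhaber's deformation theory \cite{G} attaches to each Hochschild $2$-cocycle $f$ of $A$ an algebra $A_f$ over $\K[t]/(t^2)$ with $A_f/tA_f=A$. Its modules were described in \cite{RRRV}, and its Hochschild cohomology is studied in \cite{JRR}.

In \cite{RRR}, Redondo, Rom\'an and Rossi Bertone introduced two conditions, $(\ast A)$ and $(\ast B)$, under which $\Ext^*_{A_f}(S,S)$ is isomorphic as a vector space to $\Ext_A^*(S,S)\otimes\K[x]$ and to $\Ext_A^*(S,S)$, respectively. Their main results \cite[Theorems 5.2 and 5.4]{RRR} give the product in each case. Most of the work lies in case (A), where they lift an arbitrary class in all degrees. The lifting consists of block matrices subject to seven families of equations. It is brought to triangular form by means of a triply indexed recursion, and its entries are then found by a further induction \cite[Lemma 4.1, Proposition 4.2, Lemma 5.1]{RRR}. We know of no other proof.

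Our aim is to prove both theorems without that computation. In case (A) we observe that $\Ext_A^*(S,S)$ is a subalgebra of $\Ext_{A_f}^*(S,S)$, and that $x$ is itself a class whose lifting is a shift. By associativity it remains only to move $x$ past a class $g\in\Ext^s_A(S,S)$. One evaluation of the differential gives
\[
x\circ g=(-1)^s\,(gx+gT_{s+1}),
\]
where $T_{s+1}$ is, up to sign, the coefficient of $t$ in a deformed differential. Iterating this rule yields Theorem \ref{thmA}. It includes a closed expression for the integers that are left unspecified in \cite[Theorem 5.2]{RRR} and are implicit in \cite[Lemma 5.1]{RRR}. Case (B) is Theorem \ref{thmB}. There the liftings of \cite{RRR} were already simple, so we keep them and only shorten the verifications.

No result of \cite{RRR} is assumed, but the two resolutions we use are theirs. Deforming a resolution one differential at a time is a standard technique; see \cite{ADS}, \cite[Section 4]{BCJ} and \cite{L}. For commutative local rings, the additive decomposition in case (A) has a counterpart in work on exact zero divisors \cite[Theorem 1.7]{HS}, \cite{SS}. Our computation of $x\circ g$ is an instance of the classical description of the product with an extension class as a connecting homomorphism \cite[Chapter III]{M}.

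Section 1 fixes the notation and Section 2 describes the projective $A_f$-modules. The resolutions are built in Section 3, and the few liftings we need are found in Section 4. Section 5 contains the two theorems and some examples.

\section{Preliminaries}

Throughout, $\K$ is algebraically closed, $A$ is a finite dimensional $\K$-algebra, and modules are finite dimensional left modules.

\subsection{Yoneda products}

Let $(F,\partial)$ be a projective resolution of $M$ with augmentation $\partial_0\colon F_0\to M$. A \emph{lifting} of a cocycle $g\colon F_n\to M$ is a family of morphisms $\gamma_m\colon F_{n+m}\to F_m$ such that
\[
\partial_0\gamma_0=g,\qquad \partial_m\gamma_m=\gamma_{m-1}\partial_{n+m}\quad(m\geq1).
\]
The Yoneda product of a cocycle $h\colon F_m\to M$ with $g$ is the class of $h\gamma_m$. We write it $h\star g$ over $A$ and $h\circ g$ over $A_f$. Composition of maps is written by juxtaposition.

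Besides the associativity of this product and the snake lemma, we use two textbook facts \cite[2.2.6, 2.2.7 and 2.7.3]{W}.
\begin{itemize}
\item[(H1)] Let $X$ be a complex of projectives in degrees $\geq0$, let $Y\to M$ be a resolution, and let $g\colon X_0\to M$ vanish on the image of $X_1$. Every morphism $X_0\to Y_0$ over $g$ extends to a chain map $X\to Y$, and any two chain maps over $g$ are homotopic.
\item[(H2)] If a first quadrant double complex maps to a complex $Q$ in such a way that its $k$-th row is a resolution of $Q_k$ for every $k$, then the induced map from the total complex to $Q$ is a quasi-isomorphism.
\end{itemize}

\subsection{Deformations of algebras and modules}

Fix a Hochschild $2$-cocycle $f\colon A\otimes A\to A$. The algebra $A_f$ is the space $A\oplus tA$ with product
\[
(a+ta')(b+tb')=ab+t\bigl(ab'+a'b+f(a\otimes b)\bigr).
\]
The element $t$ is central, and we view $A$-modules as $A_f$-modules killed by $t$.

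A \emph{deformation} of an $A$-module $N$ is an $A_f$-module $\hat N$ with underlying space $N\oplus tN$, such that $t(z+tw)=tz$ and the projection $\pi(z+tw)=z$ is $A_f$-linear. Setting $\iota(w)=tw$, we get an exact sequence of $A_f$-modules
\begin{equation}\label{ses}
0\to N\xrightarrow{\iota}\hat N\xrightarrow{\pi}N\to0 .
\end{equation}

Every $A_f$-morphism $U\colon\hat N\to\hat N'$ induces an $A$-morphism $u\colon N\to N'$ with $\pi U=u\pi$ and $U\iota=\iota u$. We say that $U$ \emph{deforms} $u$. For $c\in\Hom_A(N,N')$ we write $tc=\iota c\pi$. The morphisms that deform $0$ are exactly the $tc$, and $tc$ determines $c$. If $U$ deforms $u$, then
\begin{equation}\label{rules}
U(tc)=t(uc),\qquad (tc)U=t(cu)
\end{equation}
whenever these composites are defined.

\section{Projective $A_f$-modules}

Choose idempotents $e_\nu$ such that the modules $P_\nu=Ae_\nu$ represent the isomorphism classes of indecomposable projective $A$-modules, and put $S=\bigoplus_\nu P_\nu/\rad P_\nu$. Since $\K$ is algebraically closed,
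\begin{equation}\label{schur}
\dim_\K\Hom_A(P_\nu,S)=1 .
\end{equation}

Extend $f$ to matrices over $A$ by $\tilde f(X\otimes Y)_{ij}=\sum_l f(X_{il}\otimes Y_{lj})$. Applying the cocycle identity to each entry gives
\begin{equation}\label{cocycle}
X\tilde f(Y\otimes Z)+\tilde f(X\otimes YZ)=\tilde f(XY\otimes Z)+\tilde f(X\otimes Y)Z .
\end{equation}
Let $Q=A^mE$ be a module of row vectors, where $E$ is a diagonal matrix of idempotents. Let $A_f$ act on $\hat Q=Q\oplus tQ$ by
\[
(a+tb)\cdot(z+tw)=az+t\bigl(aw+bz+\tilde f(a\otimes z)E\bigr).
\]
A morphism $u\colon Q\to Q'=A^{m'}E'$ is right multiplication by a matrix $B=EBE'$. We put
\[
\tau_u(z)=\tilde f(z\otimes B)E',\qquad \hat u(z+tw)=u(z)+t\bigl(u(w)+\tau_u(z)\bigr).
\]

\begin{lemma}\label{proj}
The module $\hat Q$ is a deformation of $Q$ and is projective. The map $\hat u$ is an $A_f$-morphism that deforms $u$.
\end{lemma}

\begin{proof}
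Let $a,b\in A$ and $z\in Q$. Identity \eqref{cocycle} for the triple $(a,b,z)$, multiplied by $E$, shows that the action is associative. For $(1,1,z)$ it shows that the unit $1-tf(1\otimes1)$ acts as the identity. For $(a,z,B)$, multiplied by $E'$, it gives $a\cdot\hat u(z)=\hat u(a\cdot z)$. The same checks on multiples of $t$ are immediate.

The deformation of $A^m$ obtained in this way is $A_f^m$. Deforming the inclusion $Q\to A^m$ and the projection $A^m\to Q$ gives morphisms $\hat Q\to A_f^m\to\hat Q$. Their composite has the form $\Id+tc$, so it is invertible and $\hat Q$ is projective.
\end{proof}

\section{Projective resolutions}

Let $M$ be an $A$-module with minimal projective resolution
\[
\cdots\to Q_2\xrightarrow{\delta_2}Q_1\xrightarrow{\delta_1}Q_0\xrightarrow{\delta_0}M\to0 ,
\]
where each $Q_k=A^{m_k}E_k$ is a direct sum of copies of the $P_\nu$. For $k\geq1$, let $B_k$ be the matrix of $\delta_k$ and put $\tau_k=\tau_{\delta_k}$. Following \cite{RRR}, we say that $M$ satisfies $(\ast A)$ or $(\ast B)$ if the resolution can be chosen so that, respectively:
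\begin{itemize}
\item[$(\ast A)$] $\delta_0\tau_1=0$;
\item[$(\ast B)$] for every odd $k$, the map $\delta_{k-1}\tau_k$ is injective on $\Ker\delta_k$, and $Q_{k-1}=\tau_k(\Ker\delta_k)\oplus\Im\delta_k$ as vector spaces.
\end{itemize}

\subsection{Projective resolutions in case (A)}

Assume $(\ast A)$. Then $\Im\tau_1\subset\Ker\delta_0=\Im\delta_1$, and so $\Im\hat\delta_1=\Ker\delta_0\oplus t\Ker\delta_0$. Hence the map
\[
d_0\colon\hat Q_0\to\hat M=M\oplus tM,\qquad d_0(z+tw)=\delta_0(z)+t\delta_0(w),
\]
identifies $\hat M$ with $\Coker\hat\delta_1$. This makes $\hat M$ a deformation of $M$, and $d_0$ an $A_f$-morphism that deforms $\delta_0$.

\begin{lemma}\label{complex}
There are $A$-morphisms $c_k\colon Q_k\to Q_{k-1}$, with $c_1=0$, such that the maps $d_k=\hat\delta_k-tc_k$ satisfy $d_{k-1}d_k=0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
We have $d_0d_1=0$. Suppose that $d_{k-1}d_k=0$. The morphism $d_k\hat\delta_{k+1}$ deforms $0$, so it equals $tc$ for some $c\colon Q_{k+1}\to Q_{k-1}$. By \eqref{rules}, $t(\delta_{k-1}c)=d_{k-1}d_k\hat\delta_{k+1}=0$. Since $Q_{k+1}$ is projective and the resolution is exact, $c=\delta_kc_{k+1}$ for some $c_{k+1}$. Then $d_k(\hat\delta_{k+1}-tc_{k+1})=0$.
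\end{proof}

Fix any such family and put $T_k=(-1)^{k+1}(\tau_k-c_k)$, so that
\begin{equation}\label{T}
d_k(z)=\delta_k(z)+(-1)^{k+1}\,t\,T_k(z)\qquad(z\in Q_k,\ k\geq1).
\end{equation}
Using a symbol $y$ to label the summands, define
\[
F_n=\bigoplus_{k+j=n}\hat Q_k\,y^j,\qquad
\partial(vy^j)=d_k(v)\,y^j+(-1)^k\,tv\,y^{j-1}\quad(v\in\hat Q_k),
\]
where the first term is omitted if $k=0$ and the second if $j=0$. Let $p\colon F\to Q$ be $\pi$ on the summands with $j=0$ and zero on the others.

\begin{proposition}\label{resA}
The map $p$ is a quasi-isomorphism. Hence $F$, with augmentation $\partial_0=\delta_0\pi$, is a projective resolution of $M$ over $A_f$.
\end{proposition}

\begin{proof}
By Lemma \ref{complex}, $F$ is the total complex of a double complex with rows $\cdots\xrightarrow{\pm t}\hat Q_k\xrightarrow{\pm t}\hat Q_k$. By \eqref{ses}, the $k$-th row resolves $Q_k$ through $\pi$. Now apply (H2).
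\end{proof}

For $g\in\Hom_A(Q_s,M)$, let $gx^j\colon F_{s+j}\to M$ be $g\pi$ on $\hat Q_sy^j$ and zero on the other summands. Every morphism $F_n\to M$ is uniquely a sum $\sum_s g_sx^{n-s}$. Since $tM=0$, we have $(gx^j)\partial=(g\delta_{s+1})x^j$. Therefore
\begin{equation}\label{isoA}
\Ext^n_{A_f}(M,M)=\bigoplus_{s=0}^n\Ext_A^s(M,M)\,x^{n-s}.
\end{equation}

\begin{remark}
These data agree with those of \cite{RRR}. Indeed, let $C_k$ be the matrix of $c_k$. For $k\geq2$ and $z\in Q_k$, identity \eqref{cocycle} gives
\[
d_{k-1}d_k(z)=t\,z\bigl(\tilde f(B_k\otimes B_{k-1})E_{k-2}-C_kB_{k-1}-B_kC_{k-1}\bigr).
\]
So the families allowed by Lemma \ref{complex} are exactly the solutions with $C_1=0$ of the equations in \cite[Lemma 3.8]{RRR}. Thus $T_k$ is the map $T_{\delta_k}$ of \cite[Proposition 3.9]{RRR}, $F$ is the resolution of \cite[Theorem 3.7]{RRR}, and \eqref{isoA} is the identification used in \cite[Theorem 5.2]{RRR}.
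\end{remark}

\subsection{Projective resolutions in case (B)}

\begin{proposition}\label{resB}
Assume $(\ast B)$. Put $F_n=\hat Q_n$ and $\partial_0=\delta_0\pi$. Put $\partial_n=\hat\delta_n$ for $n$ odd, and $\partial_n=t\delta_n$ for $n>0$ even. Then $F$ is a projective resolution of $M$ over $A_f$.
\end{proposition}

\begin{proof}
Let $k$ be odd, and apply the snake lemma to $\hat\delta_k$ and the sequences \eqref{ses} for $Q_k$ and $Q_{k-1}$. The connecting map $\Ker\delta_k\to\Coker\delta_k$ is induced by $\tau_k$, so it is bijective by $(\ast B)$. Hence
\[
\Ker\hat\delta_k=t\Ker\delta_k=\Im\partial_{k+1},\qquad
\Im\hat\delta_k=\pi^{-1}(\Im\delta_k)=\Ker\partial_{k-1}.\qedhere
\]
\end{proof}

\section{Liftings}

From now on $M=S$. By minimality, every morphism $Q_n\to S$ vanishes on $\Im\delta_{n+1}$. So $\Hom_A(Q,S)$ has zero differential, and so does $\Hom_{A_f}(F,S)$ in both cases. We therefore identify classes with morphisms. In case (B) this gives the isomorphism of vector spaces
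\begin{equation}\label{isoB}
\Ext_A^n(S,S)\to\Ext^n_{A_f}(S,S),\qquad g\mapsto g\pi .
\end{equation}

\subsection{Liftings in case (A)}

We write $g$ for $gx^0=gp$. The unit of the Ext-algebra is $\delta_0$, and we put $x=\delta_0x^1\in\Ext^1_{A_f}(S,S)$.

\begin{lemma}\label{key}
Assume that $S$ satisfies $(\ast A)$. Let $g\in\Ext_A^s(S,S)$ and $h\in\Ext_A^i(S,S)$. Then:
\begin{itemize}
\item[(a)] $h\circ g=h\star g$;
\item[(b)] $gx^j\circ x=gx^{j+1}$ for all $j\geq0$;
\item[(c)] the map $g'=gT_{s+1}$ is $A$-linear, and $x\circ g=(-1)^s(gx+g')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma$ be a lifting of $g$ on $Q$, and $\Gamma$ a lifting of $gp$ on $F$. Both $p\Gamma$ and $\gamma p$ are chain maps $F_{s+\bullet}\to Q_\bullet$ over $gp$, so they are homotopic by (H1). Hence $hp\Gamma_i$ and $h\gamma_ip$ define the same class.

(b) The shift $vy^j\mapsto vy^{j-1}$, taken to be zero for $j=0$, commutes with $\partial$ and is a lifting of $x$. Its composite with $gx^j$ is $gx^{j+1}$.

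(c) Define $G\colon\hat Q_s\to\hat S$ by $G(z+tw)=g(z)+tg(w)$. Each summand $P_\nu$ of $Q_s$ also occurs in $Q_0$, and $\delta_0$ is nonzero on it. By \eqref{schur}, $g|_{P_\nu}$ is a scalar multiple of $\delta_0|_{P_\nu}$, so $G|_{\hat P_\nu}$ is the same multiple of $d_0|_{\hat P_\nu}$. Thus $G$ is $A_f$-linear. Since $g\delta_{s+1}=0$, formula \eqref{T} gives
\begin{equation}\label{Gd}
Gd_{s+1}=(-1)^s\,\iota g'\pi .
\end{equation}
In particular $g'$ is $A$-linear.

As $d_0$ is onto, there is $\Gamma_0\colon F_s\to F_0=\hat Q_0$ such that $d_0\Gamma_0$ is $G$ on $\hat Q_sy^0$ and zero on the other summands. Then $\partial_0\Gamma_0=\pi d_0\Gamma_0=gp$, so by (H1) $\Gamma_0$ extends to a lifting $\Gamma$ of $gp$. On $F_1=\hat Q_1y^0\oplus\hat Q_0y$ we have $d_0\partial_1=\iota x$, because $d_0d_1=0$. Consequently
\[
\iota\,(x\circ g)=\iota x\Gamma_1=d_0\partial_1\Gamma_1=d_0\Gamma_0\partial_{s+1}.
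\]
By the definition of $\partial$, the last map is $Gd_{s+1}$ on $\hat Q_{s+1}y^0$, is $(-1)^s\iota g\pi$ on $\hat Q_sy$, and is zero on the other summands. By \eqref{Gd} it equals $(-1)^s\iota(g'+gx)$. Since $\iota$ is injective, (c) follows.
\end{proof}

\subsection{Liftings in case (B)}

The next lemma is a condensed form of \cite[Lemmas 4.4 and 4.5]{RRR}.

\begin{lemma}\label{liftB}
Assume that $S$ satisfies $(\ast B)$, and let $g\in\Ext_A^n(S,S)$. There are liftings $\gamma$ of $g$ and $\Gamma$ of $g\pi$ such that $\Gamma_m=t\gamma_m$ if $m$ and $n$ are both odd, and $\Gamma_m$ deforms $\gamma_m$ otherwise.
\end{lemma}

\begin{proof}
If $\Gamma_0$ deforms $\gamma_0$, then $\partial_0\Gamma_0=g\pi$ is equivalent to $\delta_0\gamma_0=g$. For $m\geq1$ we compare the equations
\[
\text{(I)}\quad\partial_m\Gamma_m=\Gamma_{m-1}\partial_{n+m},\qquad\qquad
\text{(II)}\quad\delta_m\gamma_m=\gamma_{m-1}\delta_{n+m}.
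\]

For $n$ even, take any lifting $\Gamma$ and let $\gamma_m$ be induced by $\Gamma_m$. If $m$ is odd, (II) is (I) modulo $t$. If $m$ is even, (I) reads $t(\delta_m\gamma_m)=t(\gamma_{m-1}\delta_{n+m})$ by \eqref{rules}, which again gives (II).

For $n$ odd, take any lifting $\gamma$. Put $\Gamma_m=\hat\gamma_m$ for $m$ even and $\Gamma_m=t\gamma_m$ for $m$ odd. Each side of (I) then contains exactly one factor $t$, so (I) follows from (II) by \eqref{rules}.
\end{proof}

\section{Ext-algebras}

\subsection{The product in case (A)}

For $g\in\Ext_A^s(S,S)$ put $g^{(0)}=g$ and $g^{(q)}=gT_{s+1}\cdots T_{s+q}$. By Lemma \ref{key}(c) and induction, $g^{(q)}\in\Ext_A^{s+q}(S,S)$. For $a,q\geq0$ define
\[
c(a,q)=
\begin{cases}
0&\text{if $a$ is even and $q$ is odd, or if $q>a$},\\[2pt]
(-1)^{\lfloor q/2\rfloor}\dbinom{\lfloor a/2\rfloor}{\lfloor q/2\rfloor}&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thmA}
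Assume that $S$ satisfies $(\ast A)$. Under the identification \eqref{isoA}, for $h\in\Ext_A^i(S,S)$, $g\in\Ext_A^s(S,S)$ and $a,b\geq0$,
\begin{equation}\label{main}
hx^a\circ gx^b=(-1)^{sa}\sum_{q=0}^{a}c(a,q)\,\bigl(h\star g^{(q)}\bigr)\,x^{a+b-q}.
\end{equation}
Equivalently, for $m\geq i$ and $n\geq s$,
\begin{align*}
hx^{m-i}\circ gx^{n-s}={}&(-1)^{s(m-i)}\,(h\star g)\,x^{m+n-i-s}\\
&+\sum_{l=s+1}^{m+n-i}c_{i,s,l}\,(h\star gT_{s+1}\cdots T_l)\,x^{m+n-i-l},
\end{align*}
with the integers $c_{i,s,l}=(-1)^{s(m-i)}c(m-i,l-s)$.
\end{theorem}

\begin{proof}
By Lemma \ref{key}(b), $gx^j$ is the Yoneda product of $g$ with the $j$-th power of $x$. Applying Lemma \ref{key}(c) to $g$ and then to $g'$, which has degree $s+1$, we get
\[
x^2\circ g=(-1)^s\bigl((x\circ g)\circ x+x\circ g'\bigr)=(gx^2+g'x)-(g'x+g^{(2)})=gx^2-g^{(2)}.
\]
So left multiplication by $x^2$ is the difference of the commuting operators $gx^j\mapsto gx^{j+2}$ and $gx^j\mapsto g^{(2)}x^j$. The binomial theorem, followed by one more use of Lemma \ref{key}(c), gives
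\begin{align*}
x^{2r}\circ g&=\sum_{k=0}^r(-1)^k\binom rk\,g^{(2k)}x^{2r-2k},\\
x^{2r+1}\circ g&=(-1)^s\sum_{k=0}^r(-1)^k\binom rk\bigl(g^{(2k)}x^{2r+1-2k}+g^{(2k+1)}x^{2r-2k}\bigr).
\end{align*}
Multiplying by $h$ on the left and by $x^b$ on the right, and using Lemma \ref{key}(a), we obtain \eqref{main}. The second formula is \eqref{main} with $a=m-i$, $b=n-s$ and $l=s+q$.
\end{proof}

\begin{corollary}
Assume that $S$ satisfies $(\ast A)$. Then $\Ext^*_{A_f}(S,S)$ is the Ore extension $\Ext_A^*(S,S)[x;\sigma,D]$, where $\sigma(g)=(-1)^sg$ and $D(g)=(-1)^sgT_{s+1}$ for $g$ of degree $s$. If $\Im T_k\subset\rad Q_{k-1}$ for all $k\geq1$, it is the graded tensor product $\Ext_A^*(S,S)\otimes\K[x]$.
\end{corollary}

\begin{proof}
By \eqref{isoA} and Lemma \ref{key}, the algebra is a free left module over its subalgebra $\Ext_A^*(S,S)$, with basis the powers of $x$, and $x\circ g=\sigma(g)x+D(g)$. These are the defining properties of an Ore extension. The last hypothesis gives $D=0$, because every morphism $Q_s\to S$ kills $\rad Q_s$.
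\end{proof}

\subsection{The product in case (B)}

\begin{theorem}\label{thmB}
Assume that $S$ satisfies $(\ast B)$. Under the identification \eqref{isoB}, for $h\in\Ext_A^m(S,S)$ and $g\in\Ext_A^n(S,S)$,
\[
h\pi\circ g\pi=
\begin{cases}
0&\text{if $m$ and $n$ are odd},\\
(h\star g)\pi&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
With the liftings of Lemma \ref{liftB}, the product is $h\pi\Gamma_m$. If $m$ and $n$ are odd, then $\pi\Gamma_m=0$. Otherwise $\pi\Gamma_m=\gamma_m\pi$.
\end{proof}

In both examples below, $A=\K[\alpha]/(\alpha^2)$, $Q_k=A$, and $\delta_k$ is multiplication by $\alpha$ for $k\geq1$. Thus $\Ext_A^*(S,S)=\K[u]$ with $u$ of degree $1$. The cocycle $f$ is taken to vanish when one of its arguments is $1$.

\begin{example}
Let $f(\alpha\otimes\alpha)=\alpha$, so that $A_f=\K[\alpha,t]/(t^2,\alpha^2-t\alpha)$. Condition $(\ast A)$ holds. We may take $d_k$ to be multiplication by $\alpha$ for $k$ odd and by $\alpha-t$ for $k>0$ even. Then $T_2=\Id-\tau_2$, so $u'=u^2$ and
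\[
\Ext^*_{A_f}(S,S)=\K\langle u,x\rangle/(xu+ux+u^2).
\]
As a check on the signs, this is the quadratic dual of $A_f$.
\end{example}

\begin{example}
Let $f(\alpha\otimes\alpha)=1$, so that $A_f=\K[\alpha]/(\alpha^4)$. Condition $(\ast B)$ holds, and Theorem \ref{thmB} gives $\Ext^*_{A_f}(S,S)\simeq\K[u,v]/(u^2)$ with $v$ of degree $2$.

Here $\Ext^1_A(S,A)=0$, whereas Proposition \ref{resB} gives $\Ext^1_{A_f}(S,A)\simeq\K$. So the isomorphism \eqref{isoB} does not extend to an arbitrary second argument, although it is stated in that generality in \cite[Theorem 3.12]{RRR}. The main theorems of \cite{RRR} need only the second argument $S$ and are not affected.
\end{example}

\begin{thebibliography}{RRRV}

\bibitem[ADS]{ADS} M. Auslander, S. Ding and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem[BCJ]{BCJ} P. A. Bergh, O. Celikbas and D. A. Jorgensen, \emph{Homological algebra modulo exact zero-divisors}, Kyoto J. Math. \textbf{54} (2014), no. 4; arXiv:1012.3010.

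\bibitem[G]{G} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem[HS]{HS} I. B. Henriques and L. M. \c{S}ega, \emph{Free resolutions over short Gorenstein local rings}, arXiv:0904.3510.

\bibitem[JRR]{JRR} E. Jerez, M. J. Redondo and L. Rom\'an, \emph{Hochschild cohomology for infinitesimal deformations}, arXiv:2612.26366.

\bibitem[L]{L} W. Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived deformations}, arXiv:0707.2602.

\bibitem[M]{M} S. Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[RRR]{RRR} M. J. Redondo, L. Rom\'an and F. Rossi Bertone, \emph{The Ext-algebra for infinitesimal deformations}, arXiv:2202.01199.

\bibitem[RRRV]{RRRV} M. J. Redondo, L. Rom\'an, F. Rossi Bertone and M. Verdecchia, \emph{Morita invariance for infinitesimal deformations}, arXiv:2003.10366.

\bibitem[SS]{SS} L. M. \c{S}ega and D. Sireeshan, \emph{DG module structures and minimal free resolutions modulo an exact zero-divisor}, arXiv:2208.04452.

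\bibitem[W]{W} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
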